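\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\calI{\mathcal{I}}
\def\calA{\mathcal{A}}
\def\bb{\mathbf{b}}
\def\Rb{\overline{\R}{}^n}
\def\vf{\mathsf{f}}
\def\vw{\mathsf{w}}
\def\vt{\mathsf{t}}
\def\vp{\mathsf{p}}
\def\vq{\mathsf{q}}
\def\vm{\mathsf{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Bott--Cattaneo--Rossi invariant in all dimensions]{Configuration space integrals for long $n$-knots and the Alexander polynomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

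\begin{abstract}
Bott, Cattaneo and Rossi associated configuration space integrals $z_k$ to a long knot $\R^n\hookrightarrow\R^{n+2}$. Watanabe found their leading terms on ribbon knots. Leturcq expressed them through Alexander polynomials under a hypothesis on the knot which always holds when $n\equiv1 \bmod 4$. We compute them for every long $n$-knot, every $n\geq2$ and every $k\geq 2$: after a local correction, they are half the Taylor coefficients of $\sum_d(-1)^{d+1}\log\Delta_d(e^h)$. In particular they yield isotopy invariants in all even dimensions.

We also determine exactly when the correction is needed. The integral $z_k$ itself is an isotopy invariant if and only if $n$ is odd or $k$ is even.
\end{abstract}
\maketitle

\section{Introduction}

Perturbative Chern--Simons theory produces invariants of classical knots in the form of integrals over configuration spaces \cite{BT}. Bott \cite{Bot} found an integral of this kind for higher dimensional knots of codimension two. Cattaneo and Rossi \cite{CR,R} derived from $BF$ theory a whole sequence of such integrals $z_k$, $k\geq2$, for long knots $\psi:\R^n\to\R^{n+2}$. These are isotopy invariants when $n$ is odd, and are called the BCR invariants. When $n$ is even the proof of invariance meets an obstruction, the anomaly, which comes from the collision of all the points of a configuration. Cattaneo and Rossi removed it for $(n,k)=(2,3)$ by adding the integral of a local form. Sakai and Watanabe \cite{SW} dealt with it by a correction that depends on a regular homotopy from $\psi$ to the standard embedding.

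The first computation is due to Watanabe \cite[Theorem 4.2]{Wa}. For $n$ odd or $(n,k)=(2,3)$, he showed that on ribbon knots the invariant is of finite type $k$, and he identified it, modulo invariants of lower type, in terms of the Alexander polynomial. He also conjectured a formula modulo lower terms for all knots of odd dimension. Leturcq \cite{Le1,Le2} proved an exact formula for \emph{virtually rectifiable} knots. This is a condition on the homotopy class of the tangent map. It always holds when $n\equiv1\bmod 4$, but for $n\equiv3\bmod4$ that class can have infinite order \cite{HM}. For even $n$, Leturcq obtained his formula for a quantity computed with specially chosen propagators. He deferred its invariance to a sequel which, to our knowledge, has not appeared.

In this paper we treat all dimensions $n\geq2$ and all knots. We construct $n$-forms $\rho_k$ on the space of linear injections $\R^n\to\R^{n+2}$ such that $\hat z_k(\psi)=z_k(\psi)+\int_{\R^n}(d\psi)^*\rho_k$ satisfies
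\[ 2\sum_{k\geq2}\hat z_k(\psi)h^k=\sum_{d=1}^n(-1)^{d+1}\log\Delta_d(e^h), \]
where the $\Delta_d$ are the normalized Alexander polynomials of $\psi$ (Theorem~\ref{thm:main}). Here $\rho_k=0$ unless $n$ is even and $k$ is odd. One might hope that no correction is ever needed. We show that this is false in every one of the remaining cases, and that all local corrections give the same invariant (Theorem~\ref{thm:sharp}). The formula also holds for knots in homology spheres (Theorem~\ref{thm:model}).

The proof does not use the results of \cite{Wa,Le2}, but it borrows several ideas. Computing the integrals with propagators adapted to a Seifert hypersurface is Leturcq's method. Comparing propagators that agree outside a region of surgery goes back to Kuperberg--Thurston and Lescop \cite{KT,Les}. The vanishing arguments for boundary faces are of the kind found in \cite{BT,Kon,R,Wa}. The new observation is that a propagator needs no condition on the diagonal away from the knot, and that along the knot it matters only up to forms pulled back from the base. The first fact eliminates parallelizations, and with them rectifiability. The second lets us remove the anomaly.

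In \S\ref{s:def} we define $z_k$. In \S\ref{s:prop} we introduce propagators and state a variation formula. The main theorem is stated and proved in \S\ref{s:main}. In \S\ref{s:even} we prove that the correction term is necessary and unique. Appendix~\ref{s:app} contains the proof of the variation formula, with all signs.

\section{Invariants of long $n$-knots}\label{s:def}

Throughout, $n\geq2$, $k\geq2$ and $N=n+2$. Let $\iota_0:\R^n\to\R^N=\R^n\times\R^2$ be the inclusion. A \emph{long $n$-knot} is a smooth embedding $\psi:\R^n\to\R^N$ equal to $\iota_0$ outside a compact set. We put $u(x)=x/\|x\|$ and write $\omega_p$ for the round volume form of mass one on $S^p$. In integrals along fibers the fiber is oriented first. Coefficients of (co)homology are real unless indicated.

\subsection{Jacobi diagrams}
A \emph{diagram} $\Gamma$ is an oriented cycle with some \emph{legs} directed into it. Each edge is a $\theta$-edge or an $\eta$-edge, and legs are $\theta$-edges. The tail of a leg is a univalent vertex, called a \emph{foot} or a vertex of type $\vf$. A vertex of the cycle has one of four types:
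\[
\begin{array}{c|ccc}
\text{type}&\text{incoming cycle edge}&\text{outgoing edge}&\text{number of legs}\\\hline
\vw&\theta&\theta&1\\
\vt&\eta&\eta&1\\
\vp&\theta&\eta&0\\
\vq&\eta&\theta&0
\end{array}
\]
Vertices of type $\vw$ are \emph{internal} and all others are \emph{external}. These are the Jacobi diagrams of nonzero weight in \cite{Wa}. The \emph{degree} is half the number of vertices. The diagram whose cycle has only internal vertices is the \emph{wheel}. Automorphisms are rotations of the cycle.

Set $w_k(\Gamma)=(-1)^r$, where $r$ is the number of components of the union of the $\eta$-edges. We group the vertices into ordered pairs: each foot is followed by the head of its leg, and each $\vp$ is followed by the $\vq$ at the other end of its path of $\eta$-edges. An ordering of the vertices is \emph{admissible} if it is a concatenation of these pairs.

\subsection{Integral over configuration space}
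Consider the configurations of distinct points in $\R^N$, indexed by the vertices of $\Gamma$, in which the external vertices lie on the knot. An external vertex has a coordinate in $\R^n$ and an internal one has a coordinate in $\R^N$; let $d(v)\in\{n,N\}$ be the dimension of the coordinate of $v$. Let $C_\Gamma$ be the usual compactification of this space to a manifold with corners \cite{BT,R}, \cite[\S2.4]{Le1}.

A $\theta$-edge carries the pullback of $\omega_{n+1}$ by the direction of (tail $-$ head) in $\R^N$. An $\eta$-edge carries the pullback of $\omega_{n-1}$ by the same direction in the parameter space $\R^n$. These forms extend smoothly to $C_\Gamma$. Divide the degree of a $\theta$-edge into $n$ at the tail and $1$ at the head, and give the whole degree of an $\eta$-edge to its tail. Then
\begin{equation}\label{eq:count}
\text{each vertex $v$ receives the degree $d(v)$.}
\end{equation}

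Every vertex has exactly one outgoing edge. So an ordering of the vertices both orients $C_\Gamma$ and orders the edge forms, whose product we call $\omega(\Gamma)$. A transposition multiplies the orientation by $(-1)^n$ and $\omega(\Gamma)$ by $(-1)^{n+1}$. Hence $\int_{C_\Gamma}\omega(\Gamma)$ is an alternating function of the ordering. Let $I(\Gamma)$ be its value for the admissible orderings, and put
\begin{equation}\label{eq:z}
z_k(\psi)=\frac12\sum_{\deg\Gamma=k}\frac{w_k(\Gamma)I(\Gamma)}{|\Aut\Gamma|}.
\end{equation}

\begin{Rem}
The orientation conventions of \cite{CR,Wa,Le1} are phrased differently. All of them are designed to make the pairs of faces in \S\ref{ss:principal} cancel, and every diagram is joined to the wheel by a chain of such pairs. Thus (\ref{eq:z}) is the $z_k$ of \cite{Wa}, and half the $Z_k$ of \cite{Le1}, up to a sign depending only on $n$ and $k$. The signs below refer to (\ref{eq:z}).
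\end{Rem}

\subsection{Vanishing in half of the degrees}
The following symmetry is known; compare \cite[\S2.5]{Wa} and \cite{Le1}.
\begin{Prop}\label{prop:parity}
If $k\equiv n\bmod2$, then $z_k(\psi)=0$ for all $\psi$.
\end{Prop}
\begin{proof}
Let $\Gamma^*$ be $\Gamma$ with its cycle reversed. If $\Gamma$ has $j$ pairs $\vp\vq$, the cycle has $l=k+j$ edges. In passing to $\Gamma^*$ these $j$ pairs are transposed, the $l$ edges are reversed, and their forms are permuted cyclically. The resulting sign is $(-1)^{j+nl+(n+1)(l-1)}=(-1)^{k+n+1}$, and the weight is unchanged.
\end{proof}

\section{Propagators and the anomaly}\label{s:prop}

\subsection{Models}\label{ss:model}
Write $\beta_0(x,y)=u(x-y)^*\omega_{n+1}$. Using polar coordinates in $\R^2$, identify $\R^N\setminus\R^n$ with $H\times\R/\Z$, where $H=\R^n\times(0,\infty)$, and let $\phi\in\R/\Z$ be the angle. The integral of $\beta_0(x,\cdot)$ over $x\in\R^n$ is $\pm d\phi$. We orient $\phi$ so that it is $d\phi$.

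Let $D\subset H$ be a closed round ball and $T=D\times\R/\Z$. A \emph{model} is an oriented manifold
\[ M=(\R^N\setminus\Int T)\cup X,\qquad X\text{ compact},\quad\partial X=\partial T, \]
with the integral homology of a point. It contains the long knot $\R^n$. The exterior of this knot is $X$, which is a homology circle. The \emph{trivial model} has $X=T$.

Every long knot $\psi$ gives a model. Choose a positive orthonormal frame of its normal bundle, standard near infinity. The only obstruction is the normal Euler number when $n=2$, which is zero for a knot. With this frame, extend $\psi$ to an embedding of the union of a thin tube around $\R^n$ and the complement of a large ball, equal to the identity on the latter. For large $D$ this union contains $\R^N\setminus\Int T$. We obtain a diffeomorphism $M\to\R^N$ which restricts to $\psi$ and is the identity near infinity. The same construction applies to a long knot in a punctured integral homology sphere.

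\subsection{Propagators}
Let $C_2(M)$ be the compactified space of pairs of distinct points of $M$. Its boundary is the union of the closure of the unit tangent bundle and the part $\partial_\infty$ where a point is at infinity. The form $\beta_0$ makes sense on $\partial_\infty$. The part of the unit tangent bundle over the knot has closure $S^{n+1}\times\Rb$, where $\Rb$ is $\R^n$ with its sphere at infinity.

Call a form on an $S^{n+1}$-bundle \emph{symmetric} if the fiberwise antipodal map multiplies it by $(-1)^n$. A \emph{propagator} is a closed $(n+1)$-form on $C_2(M)$ which equals $\beta_0$ on $\partial_\infty$ and whose restriction to $S^{n+1}\times\Rb$ is symmetric. This restriction is its \emph{trace}. The trace is \emph{flat} if it is $\omega_{n+1}$. A propagator has integral one on each fiber of the unit tangent bundle. By Stokes' theorem it therefore computes linking numbers of disjoint cycles.

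For an open oriented $N$-manifold $Y$, let $B(Y)$ be the blow-up of $Y\times Y$ along its diagonal. Lefschetz duality gives $H^j_c(B(Y))\cong H_{2N-j}(Y\times Y,\mathrm{diagonal})$. Taking $Y=M$ and $Y=\Int X$ we get
\begin{equation}\label{eq:coh}
H^*(C_2(M),\partial_\infty)=0,\qquad H^{n+2}_c(B(\Int X))=0.
\end{equation}

A \emph{system} $\bb=(\beta;\beta_1,\dots,\beta_k)$ consists of propagators with a common trace. Given an injective labeling of the legs of $\Gamma$ by $\{1,\dots,k\}$, put $\beta_i(\text{tail},\text{head})$ on the leg labeled $i$, and put $\beta$ on the $\theta$-edges of the cycle. The $\eta$-edges keep their forms. Define $I(\Gamma)$ as the average of the integral over all labelings, and $z_k(\bb)$ by (\ref{eq:z}). For the model of a knot $\psi$, transporting $\beta_0$ from $\R^N$ and using it on all $\theta$-edges gives $z_k(\psi)$.

\subsection{The anomaly}
Let $\nu\to B$ be an oriented plane bundle, and let $\tau$ be a symmetric $(n+1)$-form on the bundle $S(\R^n\oplus\nu)$ of rays. Consider the injective maps from the vertices of $\Gamma$ to a fiber of $\R^n\oplus\nu$ which send external vertices into $\R^n$, modulo dilations and translations along $\R^n$. After compactification they form a bundle over $B$ with fiber $F_\Gamma$. We orient $F_\Gamma$ so that $-F_\Gamma\times\R^n$ is the face of $C_\Gamma$ where all points collide. Using $\tau$ on the $\theta$-edges and $\omega_{n-1}$ on the $\eta$-edges, define the \emph{anomaly}
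\[ A_k(\tau)=\frac12\sum_{\deg\Gamma=k}\frac{w_k(\Gamma)}{|\Aut\Gamma|}\int_{F_\Gamma}\omega(\Gamma)\in\Omega^{n+1}(B). \]
It is natural under pullbacks, and under oriented bundle isomorphisms that are the identity on $\R^n$.

\begin{Prop}\label{prop:var}
Let $\bb^0,\bb^1$ be systems on a model, with traces $\tau^0,\tau^1$. Let $\tau$ be a closed symmetric $(n+1)$-form on $S^{n+1}\times\Rb\times[0,1]$ which restricts to $\tau^0,\tau^1$ at the two ends and to $\omega_{n+1}$ over $\partial\Rb\times[0,1]$. Then
\[ z_k(\bb^1)-z_k(\bb^0)=\int_{\R^n\times[0,1]}A_k(\tau). \]
If $n$ is odd, then $A_k(\tau)=0$.
\end{Prop}
The proof is given in Appendix~\ref{s:app}. We call such a $\tau$ a \emph{path of traces}.

\begin{Cor}\label{cor:indep}
On a given model, $z_k(\bb)$ depends only on the trace of $\bb$. If $n$ is odd, it does not depend on $\bb$ at all.
\end{Cor}
\begin{proof}
For a constant path, $A_k(\tau)$ is an $(n+1)$-form pulled back from $\R^n$, so it is zero. In general $\tau^1-\tau^0=d\gamma$ with $\gamma$ vanishing over $\partial\Rb$, because $H^{n+1}(S^{n+1}\times(\Rb,\partial\Rb))=0$. We may symmetrize $\gamma$, and then $\tau^0+d(t\gamma)$ is a path of traces.
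\end{proof}

\section{BCR invariant for arbitrary long $n$-knots}\label{s:main}

\subsection{The Alexander polynomials and the main theorem}
Let $\widetilde X$ be the infinite cyclic cover of the knot exterior, and let $t$ be the deck transformation that increases $\phi$ by one. For $1\leq d\leq n$, the Alexander polynomial $\Delta_d(t)$ is the order of the torsion $\Q[t^{\pm1}]$-module $H_d(\widetilde X;\Q)$. We normalize it by $\Delta_d(1)=1$ and $\Delta_d'(1)=0$, and write
\[ \log\Delta_d(e^h)=\sum_{k\geq2}\alpha^d_kh^k. \]
We use two classical facts \cite{Lev}, whose proofs apply equally in homology spheres.
\begin{description}
\item[(L1)] Let $\Sigma\subset X$ be a connected Seifert hypersurface. Let $i_\pm:H_d(\Sigma)\to H_d(X\setminus\Sigma)$ be the push-offs toward increasing and decreasing $\phi$. Then $\Delta_d=\det(i_--ti_+)$ up to a unit, and linking numbers pair $H_{n+1-d}(\Sigma)$ perfectly with $H_d(X\setminus\Sigma)$.
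\item[(L2)] $\Delta_{n+1-d}(t)=\Delta_d(t^{-1})$.
\end{description}
Let $\calI$ be the space of linear injections $\R^n\to\R^N$.

\begin{Thm}\label{thm:main}
For all $n\geq2$ and $k\geq2$ there is an $n$-form $\rho_k$ on $\calI$, equal to zero unless $n$ is even and $k$ is odd, such that every long $n$-knot $\psi$ satisfies
\[ \hat z_k(\psi):=z_k(\psi)+\int_{\R^n}(d\psi)^*\rho_k=\frac12\sum_{d=1}^n(-1)^{d+1}\alpha_k^d(\psi). \]
In particular, $\hat z_k$ is an isotopy invariant.
\end{Thm}

We deduce this from the following statement.

\begin{Thm}\label{thm:model}
Let $\bb$ be a system on any model. If $n$ is even, assume that its trace is flat. Then $z_k(\bb)=\frac12\sum_{d=1}^n(-1)^{d+1}\alpha^d_k$.
\end{Thm}

For odd $n$ this is Theorem~\ref{thm:main}. It also computes the generalized invariants of \cite{Le1} for all long knots in parallelized asymptotic homology $\R^{n+2}$, since the propagating forms used there have symmetric trace.

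\subsection{Proof of Theorem~\ref{thm:model}}

By Corollary~\ref{cor:indep}, it is enough to compute $z_k$ for one system with flat trace.

\subsubsection{Hypotheses}
Identify a collar of $\partial X$ in $X$ with $(D\setminus\Int D')\times\R/\Z$, where $D'$ is a smaller concentric ball. Let $X'$ be the closure of the rest of $X$. Choose a connected Seifert hypersurface $\Sigma\subset X$ which meets the collar in $\{\phi=0\}$, and put $\Sigma'=\Sigma\cap X'$.

Choose $f:X\to\R/\Z$ extending $\phi$ from the collar, such that $f^{-1}(J)=J\times\Sigma$ for an interval $J$ about $0$. Here the product structure extends that of the collar, and $f$ is the projection. Orient $\Sigma$ so that $J\times\Sigma$ has the orientation of $M$. Fix disjoint closed intervals $J_1<\dots<J_k$ in $\Int J$.

Define a smooth map $c:M\to\R^N$ as follows. It is the identity outside $X$ and near $\partial X$. It stretches $X\setminus X'$ radially in $D$, and diffeomorphically, onto the complement in $T$ of the core circle. It sends $X'$ to the core circle by $f$. In particular,
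\begin{equation}\label{eq:collapse}
\text{on $J\times\Sigma'$ the map $c$ depends only on the coordinate in $J$.}
\end{equation}

\subsubsection{Proof in four steps}\leavevmode

\medskip\noindent{\bf Claim 1.} {\it There are a propagator $\beta$, and closed $(n+1)$-forms $\kappa_\pm$ with compact support in $\Int\Sigma'\times\Int\Sigma'$, such that:
\begin{enumerate}
\item $\beta=c^*\beta_0$ unless both points lie in $\Int X$;
\item $\beta=c^*\beta_0+\kappa_\pm$ on $(J_i\times\Sigma)\times(J_j\times\Sigma)$ whenever $\pm(i-j)>0$.
\end{enumerate}}

\begin{proof}
Let $X_0$ be $X$ minus a thin collar on which $c$ is the identity. The form $c^*\beta_0$ is defined unless both points lie in $X_0$. Take a function $\chi$ on $M\times M$ which is $0$ near $X_0\times X_0$ and $1$ outside a compact subset of $\Int X\times\Int X$. By (\ref{eq:coh}), $d(\chi c^*\beta_0)=d\gamma$ with $\gamma$ compactly supported in $B(\Int X)$. Then $\beta=\chi c^*\beta_0-\gamma$ is a propagator satisfying (1).

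Let $s,s'\in J$ be the values of $f$ at two points of $J\times\Sigma$. On each of the two regions $\pm(s-s')>0$, the form $\beta-c^*\beta_0$ is smooth and closed, and it vanishes when either point is near $J\times\partial\Sigma$. These regions are products of $\Sigma\times\Sigma$ with contractible sets, and $H_c^*(\Int\Sigma')\cong H^*_c(\Int\Sigma)$. Hence on them $\beta-c^*\beta_0=\kappa_\pm+d\gamma_\pm$, with $\kappa_\pm$ as stated and $\gamma_\pm$ vanishing near $\partial(\Sigma\times\Sigma)$.

Multiply $\gamma_\pm$ by a function of $(s,s')$ which is compactly supported in $\{\pm(s-s')>0\}\cap(\Int J)^2$ and equals $1$ near the relevant sets $J_i\times J_j$. Subtracting the differentials of these two products from $\beta$ achieves (2) and preserves (1).
\end{proof}

Next we choose the forms for the legs. Let $\chi_i$ be a function of integral one supported in $J_i$. Let $g_i$ be a compactly supported function on $\R^N\setminus\R^n$ with $d\phi+dg_i=\chi_i(\phi)d\phi$ on $T$. Let $\mu$ be a compactly supported $n$-form on $\R^N$, vanishing near $T$ and near the supports of the $g_i$, with $\int_{\R^n}\mu=(-1)^n$. Put
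\[ \beta_i=\beta+d\bigl(\mu(x)\,g_i(c(y))\bigr),\qquad\beta_i^0=\beta_0+d\bigl(\mu(x)\,g_i(y)\bigr). \]
Then $\bb=(\beta;\beta_1,\dots,\beta_k)$ is a system on $M$ and $\bb^0=(\beta_0;\beta^0_1,\dots,\beta^0_k)$ is a system on the trivial model. Both have flat trace. On $\R^n\times M$ we have $\beta_i=c^*\beta_i^0$.

For a permutation $\pi$ of $\{1,\dots,k\}$, let $\epsilon_i(\pi)$ be the sign of $\pi(i)-\pi(i+1)$, with indices modulo $k$.

\medskip\noindent{\bf Claim 2.} {\it We have}
\[ 2z_k(\bb)=\frac1{k\cdot k!}\sum_\pi\int_{\Sigma^k}\kappa_{\epsilon_1(\pi)}(x_1,x_2)\wedge\dots\wedge\kappa_{\epsilon_k(\pi)}(x_k,x_1). \]

\begin{proof}
Fix a labeled diagram and integrate first over the feet. A leg labeled $i$ with internal head gives the $1$-form $c^*(d\phi+dg_i)$. On $X$ this is $\chi_i(f)df$, which is supported in $J_i\times\Sigma$. So we may assume that the internal vertices lying in $X$ lie in distinct slabs $J_i\times\Sigma$. By Claim 1, each $\theta$-edge of the cycle then carries $c^*\beta_0+\kappa$, where $\kappa$ is $\kappa_\pm$ if both ends lie in $X$ and is zero otherwise. Expand the product. There are three kinds of terms.

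The term without $\kappa$ is the pullback by $c$ of the integrand for $\bb^0$. The map $c$ has rank at most one on $X'$, and it sends $M\setminus X'$ diffeomorphically onto the complement of a circle. So these terms add up to $2z_k(\bb^0)$. By Corollary~\ref{cor:indep} this equals $2z_k(\iota_0)$. It is zero, since the edge directions for $\iota_0$ are unchanged by translation along $\R^n$.

Suppose that a term has $\kappa$ on some, but not all, edges of the cycle. Take a maximal run of $m$ consecutive such edges. Its $m+1$ vertices must lie in $J\times\Sigma'$. By (\ref{eq:collapse}), the differentials of their $(m+1)(n+1)$ coordinates along $\Sigma'$ can come only from these $m$ forms of degree $n+1$. So the term vanishes identically.

A term with $\kappa$ on every edge of the cycle occurs only for the wheel, which has weight $1$ and $k$ automorphisms. Its domain is $\prod_{i=1}^k\bigl((\R^n\times J)\times\Sigma\bigr)$, and its integrand is $\prod_{i=1}^k(\text{leg}\wedge\kappa)$. In both products there are $2k$ factors, of dimension or degree $n+1$. So moving all legs to the front in both costs no sign. By (\ref{eq:collapse}) each leg form is pulled back from $\R^n\times J$, where its integral is one. Averaging over the labelings gives the claim.
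\end{proof}

For $1\leq d\leq n$ put $H^d=H^d_c(\Int\Sigma')$. Since $\partial\Sigma$ is a sphere, integration pairs $H^d$ perfectly with $H^{n+1-d}$. Define endomorphisms $R_\pm$ of $H^d$ by
\begin{equation}\label{eq:R}
\int_\Sigma R_\pm\zeta\wedge\xi=\int_{\Sigma\times\Sigma}\kappa_\pm(x,y)\wedge\zeta(x)\wedge\xi(y).
\end{equation}

\medskip\noindent{\bf Claim 3.} {\it We have $R_+-R_-=1$, and $\det(R_+-tR_-\,|\,H^d)=\Delta_d(t)$ up to a unit. For any signs $\epsilon_i$,}
\begin{equation}\label{eq:str}
\int_{\Sigma^k}\bigwedge_{i=1}^k\kappa_{\epsilon_i}(x_i,x_{i+1})=\sum_{d=1}^n(-1)^d\tr(R_{\epsilon_k}\cdots R_{\epsilon_1}\,|\,H^d).
\end{equation}

\begin{proof}
Take $\zeta,\xi$ supported in $\Int\Sigma'$, and a small $s>0$. By (\ref{eq:collapse}) we may replace $\kappa_\pm$ in (\ref{eq:R}) by $\beta$ restricted to $(\{\pm s\}\times\Sigma)\times(\{0\}\times\Sigma)$. Apply Stokes' theorem to $\beta\wedge\zeta(x)\wedge\xi(y)$ on $([-s,s]\times\Sigma)\times(\{0\}\times\Sigma)$, blown up along the diagonal. The new boundary is a bundle of spheres over $\Sigma$, on each of which $\beta$ has integral one. We get $\int(R_+-R_-)\zeta\wedge\xi=\int\zeta\wedge\xi$.

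Let $z'$ and $z$ be cycles in $\Sigma$ dual to $\zeta$ and $\xi$; thus $z$ has dimension $d$. The same description shows that (\ref{eq:R}) is the linking number of $z'$ with $i_\mp z$, up to a sign depending only on $n$ and $d$. The second assertion now follows from (L1).

Both sides of (\ref{eq:str}) depend only on the classes of $\kappa_\pm$. Write each of these classes as $\sum_a\xi_a(x)\wedge\zeta_a(y)$. As $H_c^0(\Int\Sigma')=0$, all factors have degrees between $1$ and $n$. For $\zeta\in H^d$, (\ref{eq:R}) gives
\[ R_\pm\zeta=(-1)^{d(n+1)}\sum_a\Bigl(\int_\Sigma\zeta\wedge\xi_a\Bigr)\zeta_a. \]
On the left of (\ref{eq:str}), a term survives only if all its $\zeta_a$ have the same degree $d$. Moving the last factor $\zeta_{a_k}(x_1)$ to the front costs $(-1)^{dk(n+1)+d}$ and leaves $\prod_i\int\zeta_{a_{i-1}}\wedge\xi_{a_i}$. Summing over the indices gives (\ref{eq:str}).
\end{proof}

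For commuting variables $x,y$, let $P_k(x,y)$ be the average over $\pi$ of $x^jy^{k-j}$, where $j$ is the number of indices with $\epsilon_i(\pi)=+$.

\medskip\noindent{\bf Claim 4.} {\it If $x-y=1$, then $\sum_{k\geq2}P_k(x,y)h^k/k=-\log(xe^{yh}-ye^{xh})$.}

\begin{proof}
Let $E_m$ be the sum of $x^{\text{descents}}y^{\text{ascents}}$ over the permutations of $m$ letters in a row, and put $E=\sum_{m\geq1}E_mh^m/m!$. Cutting a cyclic permutation at its largest entry gives $P_k=xyE_{k-1}/(k-1)!$. So the derivative of the left side is $xyE$. Cutting a linear permutation at its largest entry gives $E'=(1+xE)(1+yE)$, with $E(0)=0$. The solution is Euler's series $E=(e^{xh}-e^{yh})/(xe^{yh}-ye^{xh})$. Thus the two sides have the same derivative, and both vanish at $h=0$.
\end{proof}

The operators $R_+$ and $R_-$ commute. Claims 2--4 therefore give
\[ 2\sum_{k\geq2}z_k(\bb)h^k=\sum_{d=1}^n(-1)^{d+1}\Bigl(\log\det(R_+-e^hR_-\,|\,H^d)+h\tr(R_-\,|\,H^d)\Bigr). \]
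Each bracket differs from $\log\Delta_d(e^h)$ by a polynomial of degree at most one, and it has no constant or linear term. So it equals $\log\Delta_d(e^h)$. This proves Theorem~\ref{thm:model}.\qed

\subsection{Proof of Theorem~\ref{thm:main} for even $n$}\label{ss:rho}

If $k$ is even, then $z_k=0$ by Proposition~\ref{prop:parity} and the right side vanishes by (L2). So we may take $\rho_k=0$. Assume that $k$ is odd.

We first find a family of forms without anomaly. Let $\sigma$ be the multiple of $\sum_{j=1}^n(-1)^{j-1}x_j\,dx_1\cdots\widehat{dx_j}\cdots dx_n$ for which $\omega_{n+1}=d\phi\wedge d\sigma$ on the unit sphere of $\R^n\oplus\R^2$. Let $\nu$ be an oriented Euclidean plane bundle with a metric connection $\nabla$. In a local frame write its angular form as $d\phi+\mathsf A$, and set
\[ \tau^\nabla=-d\bigl((d\phi+\mathsf A)\wedge\sigma\bigr)=\omega_{n+1}+\mathsf A\wedge d\sigma-d\mathsf A\wedge\sigma. \]
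The first expression shows that $\tau^\nabla$ is closed and independent of the frame. The second shows that it is smooth and symmetric on all of $S(\R^n\oplus\nu)$.

At a given point of the base, choose a frame with $\mathsf A=0$ at that point. There $A_k(\tau^\nabla)$ is a polynomial in the $2$-form $d\mathsf A$. But its degree $n+1$ is odd, so
\begin{equation}\label{eq:CW}
A_k(\tau^\nabla)=0.
\end{equation}

Now let $\nu\to\calI$ be the bundle of oriented orthogonal complements of the images, and fix a metric connection $\nabla$ on it. The tautological isomorphism $\R^n\oplus\nu\cong\R^N\times\calI$ identifies $S(\R^n\oplus\nu)$ with $S^{n+1}\times\calI$. Let $\tau^G$ be the pullback of $\omega_{n+1}$ from the first factor. Both $\tau^G$ and $\tau^\nabla$ have integral one on the fibers. By the K\"unneth formula,
\[ \tau^G-\tau^\nabla=\lambda+d\gamma, \]
where $\lambda$ is pulled back from $\calI$. On the fiber over $\iota_0$ the $n$-form $\gamma$ is closed, hence exact. Subtracting an exact form, we may assume that it restricts to zero on that fiber. Since $n$ is even, we may also average $\gamma$ to make it symmetric. Define
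\[ \rho_k=-\int_{t\in[0,1]}A_k\bigl(\tau^\nabla+d(t\gamma)\bigr)\in\Omega^n(\calI). \]

Let $\psi$ be a long knot, with the frame and the model of \S\ref{ss:model}. The transported form $\beta_0$ has trace $(d\psi)^*\tau^G$. We join the flat trace to it by two consecutive paths, reparametrized so as to be constant near their ends.

Let $\mathsf A$ be the connection form of $(d\psi)^*\nabla$ in the chosen frame. The connection $t\mathsf A$ over $\R^n\times[0,1]$ gives a path from $\omega_{n+1}$ to $(d\psi)^*\tau^\nabla$. Its anomaly vanishes by (\ref{eq:CW}). The second path is the pullback of $\tau^\nabla+d(t\gamma)$ by $d\psi\times\mathrm{id}$. It ends at $(d\psi)^*\tau^G$, because the $(n+1)$-form $(d\psi)^*\lambda$ on $\R^n$ is zero. If $\bb$ has flat trace, Proposition~\ref{prop:var} now gives
\[ z_k(\psi)-z_k(\bb)=-\int_{\R^n}(d\psi)^*\rho_k, \]
and Theorem~\ref{thm:model} completes the proof.\qed

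\subsection{Ribbon knots and Watanabe's conjecture}

\begin{Cor}\label{cor:ribbon}
For every long ribbon $n$-knot, and for every long $2$-knot, $\hat z_k=\alpha_k^1$ if $k\not\equiv n\bmod2$, and $\hat z_k=0$ otherwise.
\end{Cor}
\begin{proof}
By (L2), it suffices to show that $\Delta_d=1$ for $2\leq d\leq n-1$. A ribbon knot bounds a disk in $D^{n+3}$ whose exterior $W$ has a handle decomposition with indices at most $2$. Dually, $W$ is obtained from $X$ by attaching cells of dimension at least $n+1$. So $H_d(\widetilde X;\Q)\cong H_d(\widetilde W;\Q)$ in this range. The first module is torsion and the second is contained in a free module. Hence both are zero.
\end{proof}

Thus the lower order terms left undetermined in \cite[Theorem 4.2]{Wa} all vanish. For every odd $n$ and even $k$, Theorem~\ref{thm:main} and (L2) give
\[ z_k=\sum_{d=1}^{(n-1)/2}(-1)^{d+1}\alpha_k^d+\frac{(-1)^{(n-1)/2}}2\,\alpha_k^{(n+1)/2}. \]
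This is the exact form of \cite[Conjecture 6.3]{Wa}, whose statement has to be amended by the signs and the middle dimensional term.

\section{The correction term in even dimensions}\label{s:even}

\begin{Thm}\label{thm:sharp}
Let $n\geq2$ be even and $k\geq3$ odd.
\begin{enumerate}
\item $z_k$ is not constant on any neighborhood of the standard embedding. In particular it is not an isotopy invariant.
\item If $\rho$ is any $n$-form on $\calI$ for which $z_k+\int(d\psi)^*\rho$ is an isotopy invariant, then this invariant is $\hat z_k$.
\end{enumerate}
\end{Thm}
By (2), for $(n,k)=(2,3)$ our invariant is the corrected invariant of \cite{CR,Wa}.

\subsection{Proof of (2)}
The functional $L(\psi)=\int(d\psi)^*(\rho-\rho_k)$ is defined on all long immersions, and it is an isotopy invariant of long knots. The value at $x$ of its Euler--Lagrange expression depends only on the germ of $\psi$ at $x$, and it is zero for knots. Every germ of an immersion is the germ of a long knot. Hence $L$ is invariant under regular homotopy.

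It is also additive under juxtaposition. By Smale's theorem \cite{Sm}, it defines a homomorphism $\pi_n(\calI)\to\R$. Now $\calI\simeq SO(N)/SO(2)$. For even $n\geq4$ the group $\pi_n(\calI)$ is finite. For $n=2$ it is infinite cyclic and detected by the normal Euler number, which vanishes for knots. So $L=0$ on knots.\qed

\subsection{Proof of (1)}
Put $\calA=A_k(\tau^G)\in\Omega^{n+1}(\calI)$, with $\tau^G$ as in \S\ref{ss:rho}. Its value $\calA_0$ at $\iota_0$ is an alternating form on $\mathrm{Hom}(\R^n,\R^N)$.

\begin{Lem}\label{lem:nonzero}
$\calA_0(e_2\otimes dx_1,\,e_3\otimes dx_1,\dots,e_N\otimes dx_1)\neq0$.
\end{Lem}

We first derive (1) from the lemma. Let $\varphi:\R^n\to\R^N$ have compact support, and put $\psi_t=\iota_0+t\varphi$. Extend this isotopy to the ambient space and pull back $\beta_0$. Proposition~\ref{prop:var} on the trivial model gives, for small $\varepsilon$,
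\[ z_k(\psi_\varepsilon)=\int_{\R^n\times[0,\varepsilon]}(d\psi_t)^*\calA=\frac{\varepsilon^{n+1}}{n+1}Q(\varphi)+O(\varepsilon^{n+2}), \]
where
\[ Q(\varphi)=\int_{\R^n}\calA_0(\partial_1d\varphi,\dots,\partial_nd\varphi,d\varphi). \]
If $Q$ were zero, the Fourier symbol of its polarization would vanish for all frequencies with $\xi_0+\dots+\xi_n=0$. On this subspace the symbol, evaluated on vectors $y_0,\dots,y_n\in\R^N$, is a nonzero constant times
\[ \det(\xi_1,\dots,\xi_n)\cdot\calA_0(y_0\otimes\xi_0,\dots,y_n\otimes\xi_n). \]
Take $y_j=e_{j+2}$. The first factor is a nonzero polynomial on the subspace. So is the second, by the lemma, as we see by taking all $\xi_j$ to be nonzero multiples of $dx_1$. Hence $Q\neq0$, which proves (1).

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
In this proof, $\doteq$ means equality up to a nonzero constant. Consider the family of injections
\[ x\mapsto(x+x_1a,\;x_1b),\qquad a\in\mathrm{span}(e_2,\dots,e_n),\quad b\in\R^2. \]
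We must show that $\calA$ is nonzero on this family at $a=b=0$. Use $x+x_1a$ as the coordinate of an external vertex. Then the forms on $\theta$-edges depend on $b$ but not on $a$, and those on $\eta$-edges depend on $a$ but not on $b$.

\medskip\noindent{\bf Step 1: only one diagram contributes.}
Diagrams with a vertex of type $\vt$ contribute nothing, by Lemma~\ref{lem:vanish}. The wheel does not depend on $a$, so it contributes nothing either. In any other diagram, consider a maximal path of $\theta$-edges in the cycle, and integrate over its internal vertices and their feet. The result is an $(n+1)$-form $G$ on $S^{n-1}\times\R^2$, whose coordinates are the direction $v$ between the ends of the path and the parameter $b$. It has top degree, so it is divisible by $db_1\wedge db_2$. Hence there can be only one such path. This leaves the diagram with one $\eta$-edge and $k-1$ internal vertices.

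At $a=0$, the coefficient of $da_2\cdots da_n$ in the form on the $\eta$-edge is $\doteq v_1^{n-1}\det(v,e_2,\dots,e_n)=v_1^n$. We shall prove that at $b=0$
\begin{equation}\label{eq:G}
G\doteq(nv_1^2-1)\,\omega_{n-1}(v)\wedge db_1\wedge db_2.
\end{equation}
The number in the lemma is then $\doteq\int_{S^{n-1}}v_1^n(nv_1^2-1)\,\omega_{n-1}$. Since $n$ is even, both factors are increasing functions of $v_1^2$, and the second has mean zero. So this integral is positive.

\medskip\noindent{\bf Step 2: Gaussian coordinates.}
Write the vertices of the path as $(x^{(j)},z_j+x^{(j)}_1b)$ for $0\leq j\leq k$, where $x^{(0)}=0$, $z_0=z_k=0$ and $x^{(k)}=x$. Thus $v=u(x)$. Integrating over the foot of the $j$-th leg gives the $1$-form $d\phi(z_j)$ at $b=0$. Indeed, the coefficients of $db$ are odd functions of the position of the foot relative to $x^{(j)}$, so they integrate to zero.

The form $\omega_{n+1}$ is the radial pushforward of the standard Gaussian volume form on $\R^N$. Accordingly, write the $i$-th edge vector as $\sigma_i(u_i,\zeta_i)$, where $\sigma_i>0$ and $(u_i,\zeta_i)\in\R^n\times\R^2$ carries the Gaussian form. Fix the overall scale by $\sum\sigma_i^2=1$. Put
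\[ U_j=\sum_{i\leq j}\sigma_iu_{i,1},\qquad Y=\sum_{i=1}^k\sigma_i\zeta_i. \]
Then $x=\sum\sigma_iu_i$, $Y=x_1b$ and $z_j=\sum_{i\leq j}\sigma_i\zeta_i-U_jb$. Where $x_1\neq0$, the variables $(\sigma,u,\zeta)$ are coordinates on the total space, $b$ included. Their orientation is constant, since $b\mapsto Y$ has Jacobian $x_1^2$. The Gaussian forms use up all differentials of $u$ and $\zeta$, so we need to differentiate the $z_j$ only in $\sigma$.

Put $m_i=d\log(\sigma_i/\sigma_{i+1})$, and let $\times$ denote the determinant on $\R^2$. At $b=0$ we find
\[ dY=\sum_{i=1}^{k-1}z_im_i,\qquad z_j\times dz_j=z_j\times\Bigl(\sum_{i<j}z_im_i-\frac{U_j}{x_1}dY\Bigr). \]
For $j=1$ this is $-(U_1/x_1)\,z_1\times dY$. For $j=k-1$ it is $(1-U_{k-1}/x_1)\,z_{k-1}\times dY$. The product of these two is a multiple of $(z_1\times z_{k-1})\,dY_1\wedge dY_2$, so $dY$ may be dropped from the other factors. Those are then triangular in $m_1,\dots,m_{k-3}$, with diagonal entries $z_j\times z_{j-1}$. Modulo $m_1,\dots,m_{k-3}$, we have $dY_1\wedge dY_2=(z_{k-2}\times z_{k-1})\,m_{k-2}\wedge m_{k-1}$.

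Let $\delta_j$ be the angle from $z_j$ to $z_{j+1}$, for $1\leq j\leq k-2$. Dividing by $\prod\|z_j\|^2$, we obtain
\[ \bigwedge_{j=1}^{k-1}d\phi(z_j)\doteq\frac{\sigma_1\sigma_k\,u_{1,1}u_{k,1}}{x_1^2}\;W\;m_1\wedge\dots\wedge m_{k-1},\qquad W=\sin\Bigl(\sum_j\delta_j\Bigr)\prod_j\sin\delta_j. \]

\medskip\noindent{\bf Step 3: the expectation.}
The integrals converge absolutely, because they come from smooth forms on compact spaces. So we may integrate first over $u$ and $\zeta$. For fixed $\sigma$, the vectors $x$ and $Y$ are independent standard Gaussians. For fixed $x$, the density of $b=Y/x_1$ at $0$ is $x_1^2/2\pi$, which cancels the denominator above. Thus the coefficient of $G$ at $(v,0)$ is
\[ \doteq\int_\sigma\sigma_1\sigma_k\;\E[u_{1,1}u_{k,1}\mid v]\;\E[W\mid Y=0]\;m_1\wedge\dots\wedge m_{k-1}. \]
We have $\E[u_{1,1}u_{k,1}\mid x]=\sigma_1\sigma_k(x_1^2-1)$, so the first expectation is $\sigma_1\sigma_k(nv_1^2-1)$.

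Given $Y=0$, the $z_j$ have density proportional to $\exp(-\sum_i\|z_i-z_{i-1}\|^2/2\sigma_i^2)$. Given also the radii $\|z_j\|$, the angles $\delta_j$ are therefore independent, with even densities. Since $W=\mathrm{Im}\prod_je^{\sqrt{-1}\delta_j}\sin\delta_j$, we get
\[ \E[W\mid Y=0]=\mathrm{Im}\bigl((\sqrt{-1})^{k-2}\bigr)\;\E\Bigl[\prod_j\sin^2\delta_j\Bigm|Y=0\Bigr]. \]
For odd $k$ this is nonzero, with a sign independent of $\sigma$. As $m_1\wedge\dots\wedge m_{k-1}$ is a volume form on the space of $\sigma$, (\ref{eq:G}) follows.
\end{proof}

\appendix
\section{Proof of the variation formula}\label{s:app}

We prove Proposition~\ref{prop:var}. Write $I=[0,1]$.

\subsection{Interpolation}
Put $P=S^{n+1}\times\Rb\times I$.

\begin{Lem}\label{lem:interp}
Let $\beta^0,\beta^1$ be propagators whose traces are joined by a path $\tau$. There is a closed form on $C_2(M)\times I$ which restricts to $\beta^0,\beta^1$ at the ends, to $\beta_0$ on $\partial_\infty\times I$, and to $\tau+\lambda$ on $P$, where $\lambda$ is pulled back from $\Rb\times I$.
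\end{Lem}
\begin{proof}
By (\ref{eq:coh}), $\beta^1-\beta^0=d\gamma$ with $\gamma$ vanishing on $\partial_\infty$. Put $\beta'=\beta^0+d(t\gamma)$. The closed form $\beta'|_P-\tau$ vanishes on $\partial P$, and $H^{n+1}(P,\partial P)$ is generated by the top class of $\Rb\times I$. So $\beta'|_P-\tau=\lambda+d\zeta$, with $\lambda$ as stated and $\zeta$ vanishing on $\partial P$. Extend $\zeta$ to $C_2(M)\times I$ so that it vanishes on $\partial_\infty\times I$ and at both ends. Then $\beta'-d\zeta$ is the required form.
\end{proof}

Apply the lemma to each of the $k+1$ members of the systems. The forms $\lambda$ may differ from one member to another, and they need not be symmetric. For each labeled diagram we get a closed form $\omega(\Gamma)$ on $C_\Gamma\times I$. Since $\dim C_\Gamma$ is even, Stokes' theorem shows that $z_k(\bb^1)-z_k(\bb^0)$ is minus the weighted sum of the integrals of $\omega(\Gamma)$ over $\partial C_\Gamma\times I$.

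\subsection{Descriptions of faces}
The codimension one faces of $C_\Gamma$ are of two kinds \cite{BT,R}. Either a nonempty set $S$ of vertices goes to infinity, or a set $S$ of at least two vertices collides at a point of $M$.

Suppose that $S$ collides and contains an external vertex. The face is then $F_S\times C_{\Gamma/S}$, where $F_S$ is defined like $F_\Gamma$ using only the vertices in $S$. A $\theta$-edge with both ends in $S$ carries $\tau+\lambda$, evaluated at its direction and at the point of collision. The forms on edges not contained in $S$ are pulled back from $C_{\Gamma/S}\times I$.

\subsection{Infinite faces}
The forms on the edges that meet $S$ are pulled back from the space of configurations of $S$ in $\R^N\setminus\{0\}$ modulo dilations. This space has dimension $\sum_{v\in S}d(v)-1$. By (\ref{eq:count}), those forms have total degree at least $\sum_{v\in S}d(v)$. So their product is zero.

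\subsection{Collisions away from the knot}
\begin{Lem}\label{lem:swap}
Suppose that the colliding set $S$ contains the heads of two legs whose feet are not in $S$. Then the contributions of the face cancel in the average over labelings.
\end{Lem}
\begin{proof}
Exchange the positions of the two feet. This multiplies the orientation by $(-1)^n$. Since the two heads coincide, it turns the integrand into $(-1)^{n+1}$ times the integrand for the labeling with the two labels exchanged.
\end{proof}
This disposes of every face on which $S$ consists of internal vertices. That is why no condition on the diagonal is needed away from the knot. It also disposes of the faces on which $S$ consists of two vertices of type $\vt$.

\subsection{Hidden faces}
\begin{Lem}\label{lem:vanish}
Let $G$ be a subgraph of $\Gamma$, not necessarily induced, whose vertex set $S$ contains an external vertex. Put a symmetric form $\tau$ on the $\theta$-edges of $G$ and $\omega_{n-1}$ on its $\eta$-edges. The integral of the product along $F_S$ vanishes in each of these cases: $G$ is disconnected; $|S|\geq3$ and $G\neq\Gamma$; $G=\Gamma$ has a vertex of type $\vt$.
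\end{Lem}
\begin{proof}
The integral vanishes if some vector field on $F_S$, nonzero almost everywhere, preserves the directions of all edges. If $G$ is disconnected, translating one component along $\R^n$ gives such a field; here we use $n\geq2$.

Assume that $G$ is connected and $|S|\geq3$. Valences refer to $G$. The integral vanishes in the following three situations.
\begin{enumerate}
\item[(a)] A univalent vertex is internal, or both it and its neighbor are external. Sliding it along its edge gives a vector field as above.
\item[(b)] A bivalent vertex $v$ is internal, or has two $\eta$-edges. If its neighbors are at $x$ and $y$, apply Kontsevich's involution $v\mapsto x+y-v$. It multiplies the orientation by $(-1)^n$. It exchanges the two edge directions, or exchanges them and reverses both. By symmetry of $\tau$, it multiplies the form by $(-1)^{n+1}$.
\item[(c)] Two univalent external vertices have edges directed to the same internal vertex. Exchanging them gives the signs $(-1)^n$ and $(-1)^{n+1}$.
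\end{enumerate}
Suppose that (a) and (b) do not occur. Then every internal vertex of $G$ is trivalent. Moreover $S$ has no vertex of type $\vt$: by (a) its leg would not belong to $G$, and then the vertex itself would fall under (a) or (b). This settles the third case.

If $G$ contains the whole cycle, it follows that $G=\Gamma$. Otherwise $G$ meets the cycle in a path. The first vertex of this path is not trivalent, so it has type $\vp$ or $\vq$ and is univalent. By (a), its edge leads to an internal vertex. The foot of that vertex is also univalent, so (c) occurs.
\end{proof}

On a face $F_S\times C_{\Gamma/S}$, expand the factors $\tau+\lambda$. As $\lambda$ is pulled back from the base, choosing it on an edge amounts to deleting that edge from $G$. Lemmas~\ref{lem:swap} and~\ref{lem:vanish} show that every term containing some $\lambda$ contributes zero. They also show that only two kinds of faces remain: the principal faces, where $S$ consists of the two ends of a single edge, and the anomalous face, where $S$ contains all vertices.

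\subsection{Principal faces}\label{ss:principal}
Automorphisms act freely on edges. So, apart from the common factor $\frac12$, each isomorphism class of pairs $(\Gamma,e)$ occurs once, with coefficient $w_k(\Gamma)$. Write an ordering of the vertices as a monomial in anticommuting symbols. In $\Gamma/e$, let the merged vertex $\vm$ take the place of the head of $e$ and inherit its outgoing edge.

Suppose that the tail of $e$ comes first in the ordering. Let $z$ be the vector (tail $-$ head), taken in $\R^n$ if both ends are external and in $\R^N$ otherwise. Then the orientation of $C_\Gamma$ is that of $z$ followed by that of $C_{\Gamma/e}$. This is immediate when the head is external. When the tail is external and the head internal, the change of coordinates has sign $(-1)^{N+nN}=1$.

Integrate the form on $e$ over the sphere of directions of $z$. The result is $1$, except for a $\theta$-edge with two external ends, where it is the $2$-form $\int_{S^{n-1}}\tau$ at $\vm$. So, up to one sign common to all faces, the contribution is the integral for $\Gamma/e$, with this factor, for the monomial obtained by moving the tail to the front and deleting it.

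The remaining pairs $(\Gamma,e)$ are matched as follows. The two members of a row have the same quotient $\Gamma/e$ and the same factor. Only the affected pairs of vertices are shown.
\[
\begin{array}{ll|ll|l}
\text{edge}&\text{monomial}&\text{edge}&\text{monomial}&\text{weights}\\\hline
\vf\to\vw&\vf\vw\mapsto\vm&\vp\to\vq&\vp\vq\mapsto\vm&\text{opposite}\\
\vq\to\vw&\vp\vq\,\vf\vw\mapsto-\vp\vf\vm&\vt\to\vq&\vp\vq\,\vf\vt\mapsto\vp\vf\vm&\text{equal}\\
\vw\to\vp&\vf\vw\,\vp\vq\mapsto-\vf\vm\vq&\vp\to\vt&\vf\vt\,\vp\vq\mapsto\vf\vm\vq&\text{equal}\\
\vq\to\vp&\vp'\vq\,\vp\vq'\mapsto\vm\vp'\vq'&\vf\to\vt&\vf\vt\,\vp'\vq'\mapsto\vm\vp'\vq'&\text{opposite}\\
\vq\to\vp&\vp\vq\mapsto-\vm&\vf\to\vt&\vf\vt\mapsto\vm&\text{equal}
\end{array}
\]
In the fourth row, $\vq$ and $\vp$ lie on different paths of $\eta$-edges. In the fifth they lie on the same path, and the partner is the diagram whose cycle consists of $\eta$-edges. The edges $\vw\to\vw$ and $\vt\to\vt$ were treated in Lemma~\ref{lem:swap}, so the table is complete.

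When a leg is contracted its label plays no role, and the labeling of the other legs is still uniformly distributed. Therefore the two members of each row cancel.

\subsection{Anomalous faces}
With our orientation of $F_\Gamma$, the anomalous faces contribute $\int_{\R^n\times I}A_k(\tau)$. This proves the formula.

Finally, consider the map $x\mapsto-x$ on $F_\Gamma$. It multiplies each of the $2k$ edge forms by $(-1)^n$, so it preserves $\omega(\Gamma)$. It multiplies the orientation by $(-1)^{\dim C_\Gamma-n}=(-1)^n$. Hence $A_k(\tau)=0$ when $n$ is odd.\qed

\end{document}
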